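# A Rigorous Bound on the Massless Point of the $S=1$ Antiferromagnetic Spin Chain with Bond Alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $S=1$ chain ${\cal H}=\sum_i(1-(-1)^i\delta)\,\mathbf S_i\cdot\mathbf S_{i+1}$ has a unique ground state and a gap, uniformly in its length, for $5/11<\delta\le1$. Every massless point therefore satisfies $|\delta_c|\le5/11$, which excludes the Affleck–Haldane value $1/2$. Open chains have no low-lying edge states in this region. For arbitrary spin $S$ the gap is open whenever the ratio of weak to strong bonds stays below $3/[4S(S+1)]$, even if the bonds are not periodic. The proof combines a nonlocal charge, the Marshall sign rule and the Lee–Yang property, and needs no numerical input.

---

Haldane predicted that the antiferromagnetic Heisenberg chain is massive for integer spin and massless for half-integer spin [1]. For $S=1$ the gap has recently been established by a computer-assisted proof [2]. Much less is known rigorously about how far the massive regions extend when the Hamiltonian is deformed.

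The standard deformation is the bond alternation,

$$
{\cal H}=\sum_i J_i\,\mathbf S_i\cdot\mathbf S_{i+1},\qquad J_i=1-(-1)^i\delta . \tag{1}
$$

Affleck and Haldane [3] mapped this model at large $S$ to the O(3) sigma model with topological angle $2\pi S(1-\delta)$. For $S=1$ their argument puts a massless point at $\delta_c=1/2$. Kato and Tanaka [4] instead found $\delta_c=0.25\pm0.01$ by the density matrix renormalization group, with edge states below $\delta_c$ and none above. A later Monte Carlo estimate is $\delta_c=0.25997(3)$ [5].

Topological order explains why a transition must occur. The uniform chain has a nontrivial index [2,6], whereas the decoupled dimers at $\delta=1$ have a trivial one. The index does not tell where the transition is. Convergent expansions give a gap in a small neighborhood of $\delta=1$ [7], and Lu has certified a gap at $\delta=0.9$ by a finite computation [8]. To our knowledge, no proof has reached the predicted value $1/2$.

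In this paper we prove a gap on an explicit interval that contains this value. Let the number of sites $N_s\ge4$ be even. The bond $u$ joins the sites $u$ and $u+1$. An open chain has the bonds $1,\dots,N_s-1$, and a ring also has the bond $N_s$. Put

$$
\kappa=\tfrac43S(S+1).
$$

**Theorem.** *Let $S\in\{\frac12,1,\frac32,\dots\}$ and $0<J_u\le2$. Suppose that for some $g>0$,*

$$
J_u-\kappa J_{u'}\ge g \tag{2}
$$

*whenever an odd bond $u$ and an even bond $u'$ share a site. Then $\sum_uJ_u\mathbf S_u\cdot\mathbf S_{u+1}$ has a unique ground state, and the gap to all other states obeys*

$$
\Delta\ge c_S\,g^6 \tag{3}
$$

*for every open chain and for every ring with $N_s\ge32S/g$. The constant $c_S>0$ depends only on $S$.*

For the couplings (1) we can take

$$
g=(\kappa+1)(\delta-\delta_0),\qquad \delta_0=\frac{4S(S+1)-3}{4S(S+1)+3}. \tag{4}
$$

Thus $\delta_0=5/11$ for $S=1$. The endpoint $\delta=1$ is elementary.

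Our method uses the bilocal charge $\sum_{i<j}\mathbf S_i\times\mathbf S_j$, known from the sigma model [9] and from the Yangian symmetry of the uniform $S=1/2$ chain [10]. Its commutator with ${\cal H}$ is local, and we show that under (2) this commutator dominates the staggered magnetization. The idea of extracting a mass from a violated nonlocal conservation law is due to Beffara, Duminil-Copin and Smirnov, who applied it to parafermionic observables of planar random-cluster models [11]. Those arguments rely on noncrossing loops and on monotonicity, neither of which is available here for $S\ge1$. We use instead the Lee–Yang property of quantum magnets [12], which has recently been shown to give gaps in a nonzero field [13]. In our problem there is no field.

We first fix the notation. Let $\mathbf n_j=(-1)^{j+1}\mathbf S_j$, and multiply each standard basis state by $(-1)^{\sum_{j\,{\rm even}}(S+S^z_j)}$. In this Marshall basis the matrices $n_j^\pm$ and $e^{-t{\cal H}}$, $t\ge0$, have nonnegative entries. By the Marshall–Lieb–Mattis theorem [14], the lowest state in each sector of $S^z_{\rm tot}$ is unique and has positive coefficients. The lowest state $\psi$ with $S^z_{\rm tot}=0$ is a singlet and is the unique ground state. The lowest state $T$ with $S^z_{\rm tot}=1$ has total spin one. We normalize both, write $\langle\cdot\rangle$ for expectations in $\psi$, and set $H={\cal H}-E_0$ and

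$$
C_{ij}(t)=\langle n_i^-e^{-tH}n_j^+\rangle\ge0,\qquad C_{ij}=C_{ij}(0),\qquad m_j=\langle T|n_j^+|\psi\rangle>0 .
$$

The letter $c$ denotes positive constants that depend only on $S$.

Call a vector $\chi$ *admissible* if it has nonnegative coefficients, $S^z_{\rm tot}\chi=\chi$ and $S^+_{\rm tot}\chi=0$. Both $T$ and $e^{-tH}n_i^+\psi$ are admissible. For such a vector put $\varphi(O)=\langle\chi|O|\psi\rangle$. Then $\varphi(O)\ge0$ if $O$ has nonnegative entries, and

$$
\varphi([S^-_{\rm tot},Z])=0\quad\text{for every operator }Z. \tag{5}
$$

The basic estimate concerns a single bond $(u,v)$ with $v=u+1$. Define

$$
h=\mathbf S_u\cdot\mathbf S_v,\qquad \mathbf L=\mathbf S_u+\mathbf S_v,\qquad \mathbf A=\mathbf n_u+\mathbf n_v,\qquad r=[h,[h,A^+]].
$$

We claim that for every admissible $\chi$,

$$
\varphi(A^+)\le\varphi(r)\le\kappa\,\varphi(A^+). \tag{6}
$$

To prove the lower bound, let $P_\ell$ project onto $\mathbf L^2=\ell(\ell+1)$. The vector operator $\mathbf A$ is odd under the exchange of $u$ and $v$, so it changes $\ell$ by exactly one. The eigenvalues of $h$ for $\ell$ and $\ell-1$ differ by $\ell$. Hence

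$$
A^+=\sum_{\ell=1}^{2S}A_\ell,\qquad r=\sum_{\ell=1}^{2S}\ell^2A_\ell,\qquad A_\ell=P_\ell A^+P_{\ell-1}+P_{\ell-1}A^+P_\ell . \tag{7}
$$

The partial trace of $|\psi\rangle\langle\chi|$ over the other sites is a component of a vector operator on the bond. By the Wigner–Eckart theorem, the contribution of the initial value $L^z=M$ to $\varphi(P_\ell A^+P_{\ell-1})$ is therefore proportional to $(\ell+M)(\ell+M+1)$. For $\varphi(P_{\ell-1}A^+P_\ell)$ it is proportional to $(\ell-M)(\ell-M-1)$. In both cases $-\ell\le M\le\ell-1$.

The substitution $M\to-1-M$ exchanges these two weights and fixes $y=M(M+1)$. Their average is $\ell^2+y$. Since

$$
\sum_My=\tfrac23\ell(\ell^2-1),\qquad \sum_My^2=\tfrac2{15}\ell(\ell^2-1)(3\ell^2-2),
$$

the mean of $y$ under either weight is

$$
\frac{\sum_M(\ell^2+y)\,y}{\sum_M(\ell^2+y)}=\tfrac25(\ell^2-1).
$$

Together with (7), this gives

$$
\varphi(r-A^+)=\tfrac52\,\varphi\big(A^+L^z(L^z+1)\big)\ge0 . \tag{8}
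$$

The sign follows because $M(M+1)\ge0$ for integer $M$.

For the upper bound, (7) shows that $r=\frac12\{\mathbf L^2,A^+\}=2S(S+1)A^++\{h,A^+\}$. In terms of the quadrupole operator $q_u^{ab}=\frac12\{S_u^a,S_u^b\}-\frac13S(S+1)\delta^{ab}$, this reads

$$
\kappa A^+-r=2\sum_{b=x,y,z}\big(q_u^{+b}n_v^b+q_v^{+b}n_u^b\big).
$$

An index $\pm$ stands for the combination $x\pm iy$, so that $q_u^{++}=(n_u^+)^2$. We have $[S_u^-,q_u^{++}]=-4q_u^{+z}$ and $[S_u^-,q_u^{+z}]=3q_u^{+-}$. Equation (5) with $Z=q_u^{++}n_v^z$ and with $Z=q_u^{+z}n_v^+$ then gives

$$
\varphi(q_u^{+z}n_v^z)=\tfrac14\varphi(q_u^{++}n_v^-),\qquad \varphi(q_u^{+-}n_v^+)=\tfrac16\varphi(q_u^{++}n_v^-).
$$

Insert these into $\sum_bq_u^{+b}n_v^b=q_u^{+z}n_v^z+\frac12q_u^{++}n_v^-+\frac12q_u^{+-}n_v^+$, and do the same with $u$ and $v$ interchanged. The result is

$$
\varphi(\kappa A^+-r)=\tfrac53\,\varphi\big((n_u^+)^2n_v^-+n_u^-(n_v^+)^2\big)\ge0 . \tag{9}
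$$

This proves (6).

The nonlocal charge combines these bond estimates with alternating signs. Let

$$
Y_{ij}=2i(\mathbf S_i\times\mathbf S_j)^+=2(S_i^+S_j^z-S_i^zS_j^+),\qquad Y=\sum_{i<j}Y_{ij}.
$$

Consider first the open chain. The operator $Y-Y_{uv}$ involves the sites $u$ and $v$ only through $\mathbf L$, so it commutes with $h$. Also $[h,A^+]=(-1)^{u+1}Y_{uv}$. Restoring the bond index on $r$, we obtain

$$
[{\cal H},Y]=\sum_u(-1)^{u+1}J_u\,r_u . \tag{10}
$$

Apply the lower bound in (6) to the odd bonds and the upper bound to the even bonds. Each site belongs to one odd bond and at most one even bond. By (2), $\varphi(n_j^+)$ then appears with a coefficient at least $g$, so that $\varphi([{\cal H},Y])\ge g\sum_j\varphi(n_j^+)$.

On a ring the closing bond $h=\mathbf S_{N_s}\cdot\mathbf S_1$ needs a correction. Let $Y'$ be the charge built from the ordering $2,\dots,N_s,1$. On singlets,

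$$
Y-Y'=2\sum_{j\ge2}Y_{1j}=4S_1^+ .
$$

Both $\psi$ and $h\psi$ are singlets, and $[h,S_1^+]=-\frac12Y_{N_s,1}$. Thus (10) holds on $\psi$ with the additional term $-2J_{N_s}Y_{N_s,1}$. The entries of $Y_{uv}$ are bounded in modulus by those of $2SA^+$. The additional term therefore changes $\varphi([{\cal H},Y])$ by at most $8S\,\varphi(n_{N_s}^++n_1^+)$.

We average over the $N_s/2$ ways of cutting the ring at an even bond, and call the averaged charge $Y$ again. The error is then at most $(16S/N_s)\sum_j\varphi(n_j^+)$. For both boundary conditions we have found $Y=\sum_{i<j}w_{ij}Y_{ij}$, with $|w_{ij}|\le1$, such that

$$
\langle\chi|HY|\psi\rangle\ge\frac g2\sum_j\langle\chi|n_j^+|\psi\rangle\qquad\text{for all admissible }\chi. \tag{11}
$$

With $\chi=T$, inequality (11) bounds the triplet energy from below, provided that we can control $\langle T|Y|\psi\rangle$. We must also exclude lower singlet excitations. The Lee–Yang property does both.

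Write each $\mathbf S_j$ as a sum of $2S$ spins $1/2$. The Hamiltonian extends to a spin-$1/2$ antiferromagnet on a connected bipartite graph. Its lowest states with $S^z_{\rm tot}=0$ and $1$ are unique and positive in the Marshall basis. They are therefore symmetric within each site, and coincide with $\psi$ and $T$.

Represent the states $\uparrow$ and $\downarrow$ of the $k$th spin $1/2$ by $1$ and $z_k$. A vector, expanded in the standard basis, becomes a polynomial that is affine in each variable, and the raising operator becomes $\partial/\partial z_k$. Assign the open upper half-plane to the variables on odd sites and the open lower half-plane to those on even sites. A polynomial is called *stable* if it has no zero with every variable in its assigned half-plane. By Hurwitz's theorem, a nonzero limit of stable polynomials is stable. We use two further facts about multi-affine polynomials.

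(a) A linear map sends stable polynomials to stable polynomials or to zero if its image of $\prod_k(z_k-w_k)$ is stable, with $w_k$ assigned the half-plane opposite to that of $z_k$ [15].

(b) Let $f$ be stable with real coefficients. At all real points, $\partial_1f\,\partial_2f-f\,\partial_1\partial_2f$ is nonnegative if the variables 1 and 2 have the same half-plane, and nonpositive if they have opposite ones [16].

The operator $e^{-tH}$ preserves stability. This is the Lee–Yang property [12], and we recall a short proof. By the Trotter formula it suffices to treat one antiferromagnetic pair. Its evolution is proportional to $\lambda-\Pi$, where $\Pi$ exchanges the two variables and $\lambda>1$. By (a) we must show that

$$
\lambda(z_1-w_1)(z_2-w_2)\ne(z_2-w_1)(z_1-w_2)
$$

when $z_1,w_2$ lie in the upper and $z_2,w_1$ in the lower half-plane. Equality would say that a cross ratio equals $\lambda$. A Möbius map sending $w_1$ to infinity turns the upper half-plane into a disc, and in the new coordinates equality reads $z_1-w_2=\lambda(z_2-w_2)$. Then $z_2$ lies on the segment between $z_1$ and $w_2$, hence in the disc, which is a contradiction.

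It follows that $\psi$ is stable. Indeed, pair the spins $1/2$ across the odd bonds and form the product of singlets $\prod(z_k-z_l)$. This product is stable and obeys the Marshall sign rule, so $e^{-tH}$ takes it to a nonzero multiple of $\psi$ as $t\to\infty$.

We can now show that the gap is the triplet gap,

$$
HT=\Delta T. \tag{12}
$$

Suppose that the first excited level of the spin-$1/2$ model, at energy $\epsilon$, consists only of singlets. Choose a real orthonormal basis $\psi_1,\dots,\psi_p$ of this level. The polynomial $K_t=e^{-tH}\prod_k(z_k-w_k)$ is stable in $(z,w)$. For any real orthonormal basis $\{\phi\}$ we have $\prod_k(z_k-w_k)=\sum_\phi\phi(z)\tilde\phi(w)$. Here the tilde denotes the global rotation $1\to-w_k$, $z_k\to1$, which fixes singlets. Hence

$$
K_t=\psi(z)\psi(w)+e^{-t\epsilon}\sum_a\psi_a(z)\psi_a(w)+o(e^{-t\epsilon}).
$$

Apply (b) to the pair $z_k,w_k$ and keep the leading term as $t\to\infty$. For all real $z,w$ this gives

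$$
\sum_aW_a(z)W_a(w)\ge0,\qquad W_a=\psi\,\partial_k\psi_a-\psi_a\,\partial_k\psi .
$$

Singlets are homogeneous of degree $SN_s$, so $W_a$ is homogeneous of the odd degree $2SN_s-1$. The choice $w=-z$ forces $W_a=0$. As $k$ is arbitrary, $\psi_a/\psi$ is constant, contrary to orthogonality.

The first excited level therefore contains a state with $S^z_{\rm tot}=1$, and its energy is that of $T$. Since $\psi$ and $T$ lie in the spin-$S$ subspace, (12) follows.

The second consequence of stability is the bound

$$
|\langle T|Y_{ij}|\psi\rangle|\le4\sqrt{m_im_jC_{ij}}\qquad(i\ne j). \tag{13}
$$

If $f$ is stable, then ${\rm Im}(n_j^+f/f)\le0$ on the product of the half-planes. Consequently $1+s\,n_j^+$ preserves stability when ${\rm Im}\,s>0$. For real $a$, the operator $e^{aS^-_{\rm tot}}$ substitutes $z_k\to z_k/(1+az_k)$ and multiplies by $\prod_k(1+az_k)$, so it also preserves stability. The same is then true of $1+s\,\nu_j(a)$, where

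$$
\nu_j(a)=e^{aS^-_{\rm tot}}n_j^+e^{-aS^-_{\rm tot}}=\zeta(a)\cdot\mathbf n_j,\qquad \zeta(a)=\big(1-a^2,\ i(1+a^2),\ -2a\big).
$$

Choose distinct real numbers $a_1,a_2,a_3$ and any site $k$, and consider

$$
G=\big\langle(1+s_3\nu_k(a_3))\,e^{-tH}\,(1+s_2\nu_j(a_2))(1+s_1\nu_i(a_1))\big\rangle .
$$

Apply the product of operators in this expression to $\psi$, then apply $e^{-t'H}$ and let $t'\to\infty$. The limit is $G\psi$. Thus the real polynomial $G$ is stable, with the upper half-plane assigned to each $s_p$.

Rotation invariance gives

$$
G=1-\sum_{p<p'}\gamma_{pp'}s_ps_{p'}+\tau s_1s_2s_3 .
$$

Since $\zeta(a)\cdot\zeta(b)=-2(a-b)^2$, the quadratic coefficients are

$$
\gamma_{12}=(a_1-a_2)^2C_{ij},\quad \gamma_{13}=(a_1-a_3)^2C_{ki}(t),\quad \gamma_{23}=(a_2-a_3)^2C_{kj}(t).
$$

Define $\theta$ by $\langle n_k^ce^{-tH}n_j^bn_i^a\rangle=\theta\,\varepsilon^{abc}$. Then

$$
|\tau|=|\theta\det(\zeta(a_1),\zeta(a_2),\zeta(a_3))|=4|\theta|\prod_{p<p'}|a_p-a_{p'}|,\qquad |\langle n_k^-e^{-tH}Y_{ij}\rangle|=8|\theta| .
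$$

Fact (b) at $s_1=s_2=0$ says that $\gamma_{13}\gamma_{23}s_3^2-\tau s_3+\gamma_{12}\ge0$ for all real $s_3$. Hence $\tau^2\le4\gamma_{12}\gamma_{13}\gamma_{23}$, that is,

$$
|\langle n_k^-e^{-tH}Y_{ij}\rangle|\le4\sqrt{C_{ij}\,C_{ki}(t)\,C_{kj}(t)} .
$$

Multiply by $e^{t\Delta}$, let $t\to\infty$ and divide by $m_k$. This proves (13).

It remains to estimate $\sum_j\sqrt{C_{ij}}$ in terms of the gap. Since $g\le2$, we may assume $\Delta\le1$. Let $d(i,j)$ be the distance along the chain or ring. For a unique ground state and bounded nearest-neighbor interactions, the clustering theorem of Nachtergaele and Sims (Theorem 2 of ref. [17]) gives

$$
C_{ij}\le c\,\big(1+(\mu d)^{-1/2}\big)e^{-\mu d},\qquad d=d(i,j)\ge1,\quad \mu\ge\Delta/c .
$$

For $\mu d\le1$ we use the trivial bound $C_{ij}\le c$. We can therefore choose $R=c\,\Delta^{-1}\ln(2/\Delta)\ge1$ such that, for every $i$,

$$
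\sum_{j:\,d(i,j)>R}\sqrt{C_{ij}}\le1 . \tag{14}
$$

The corresponding sum of $C_{ij}$ is then also at most one.

Put $F_i(t)=\sum_jC_{ij}(t)$. Integrating (11) with $\chi=e^{-tH}n_i^+\psi$ over $t\ge0$ gives $\frac g2\int_0^\infty F_i\,dt\le\langle n_i^-Y\rangle$. If $i,j,k$ are distinct, $\langle n_i^-Y_{jk}\rangle$ is proportional to $\langle\mathbf S_i\cdot(\mathbf S_j\times\mathbf S_k)\rangle$. This vanishes, because the operator is Hermitian with imaginary entries and $\psi$ is real. For the remaining terms, $\mathbf S_i\times\mathbf S_i=i\mathbf S_i$ gives $|\langle n_i^-Y_{ik}\rangle|=2C_{ik}$. Hence

$$
\frac g2\int_0^\infty F_i(t)\,dt\le2F_i(0). \tag{15}
$$

On the other hand, $F_i$ cannot fall quickly. Let $B=\sum_{j:\,d(i,j)\le R}n_j^+$. Using $(1-e^{-x})^2\le x$ for $x\ge0$, we have

$$
\|(1-e^{-tH})B\psi\|^2\le t\langle B^\dagger HB\rangle\le t\langle[B^\dagger,[H,B]]\rangle\le c\,tR .
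$$

Positivity of $C_{ij}(t)$, the Schwarz inequality and (14) now give

$$
F_i(t)\ge\langle n_i^-e^{-tH}B\rangle\ge F_i(0)-1-c\sqrt{tR}.
$$

Insert this into (15), retaining only $0\le t\le8/g$. We find $4\big(F_i(0)-1-c\sqrt{R/g}\big)\le2F_i(0)$, and so $F_i(0)\le c\sqrt{R/g}$. Consequently

$$
\sum_j\sqrt{C_{ij}}\le1+\sqrt{(2R+1)F_i(0)}\le c\,R^{3/4}g^{-1/4}. \tag{16}
$$

Finally take $\chi=T$ in (11). By (12), (13) and (16),

$$
\frac g2\sum_jm_j\le\Delta\,\langle T|Y|\psi\rangle\le2\Delta\sum_{i<j}(m_i+m_j)\sqrt{C_{ij}}\le c\,\Delta R^{3/4}g^{-1/4}\sum_jm_j .
$$

The positive factor $\sum_jm_j$ cancels, and

$$
g^5\le c\,\Delta^4R^3\le c\,\Delta\ln^3(2/\Delta)\le c\,\Delta^{5/6}.
$$

This is (3), and the proof is complete.

We compare the result with the earlier predictions. For $S=1/2$ the two bounds in (6) coincide, and (4) gives the correct threshold $\delta_0=0$. For $S=1$ the Affleck–Haldane point $\delta=1/2$ has $g=1/6$ and is therefore massive. The gap stays uniformly open along the whole path from any $\delta>5/11$ to $\delta=1$, so this region belongs to the dimer phase. Because the theorem covers open chains, the low-lying edge triplet is absent there, in agreement with ref. [4].

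Our bound does not reach the numerical value $\delta_c\approx0.26$. The only loss in the threshold comes from discarding the nonnegative terms (8) and (9), and suitable lower bounds on them would improve it. We have not evaluated $c_S$, so at $\delta=0.9$ the certificate of ref. [8] remains the quantitative statement. The exponent in (3) is not expected to be optimal.

On a ring, a translation by one site reverses the sign of $\delta$, so the gap is also open for $\delta<-\delta_0$. An open chain with negative $\delta$ ends on weak bonds and does not satisfy (2). This is consistent with the nearly free end spins described in ref. [4].

In summary, we have proved that the spin-$S$ chain with bond alternation is massive in the bulk for $|\delta|>[4S(S+1)-3]/[4S(S+1)+3]$. For $S=1$ this confines every massless point to $|\delta|\le5/11$ and rules out the sigma-model value $1/2$. The uniqueness of the massless point at positive $\delta$, its precise position and its central charge are not determined by our argument.
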